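# Non-Abelian gauge potentials preserving the Landau levels with and without rotational symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$-component atoms in a uniform magnetic field with homogeneous non-Abelian couplings, and determine when the deformed and the ordinary Landau levels are finite combinations of each other. No conserved quantity is assumed. For every $N$ we obtain a finite algebraic test and a sharp bound on the number of ordinary levels in an eigenstate. Quadratic two-component Hamiltonians fall into exactly four classes, one more than in the classification of Burrello and Trombettoni. We also classify the $U(3)$ gauge potentials with arbitrary constant Zeeman and Raman terms, and find a new resonant family. Both new families are solved exactly. Pure gauge potentials preserving the Landau levels are necessarily rotationally symmetric for $N\le3$, whereas an explicit $U(12)$ potential preserves them at every magnetic field without this symmetry.

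## I. Introduction

Laser couplings between hyperfine states make it possible to subject neutral atoms to synthetic magnetic fields and spin–orbit interactions [1], and multipod schemes allow for more general non-Abelian potentials [2]. A generic non-Abelian term mixes infinitely many Landau levels [3,4]. The potentials for which the mixing is finite are a natural starting point for quantum Hall physics, since their orbitals are known in closed form.

Burrello and Trombettoni [5] addressed the classification of these potentials for two components. They looked for an integral of motion of the form $a^\dagger a+\vec c\cdot\vec\sigma$, up to affine changes of the ladder operators. They argued that quadratic Hamiltonians with finite eigenstates form three classes: decoupled components, the Jaynes–Cummings model, and its two-photon version. They also solved a family of $U(3)$ potentials. The spin–orbit Landau problems solved in [6,7] and the generalized Jaynes–Cummings models of [8] have an integral of motion of the same kind. Without it, individual finite eigenstates are known, such as the Judd solutions [9] and the dark-like states of multi-qubit Rabi models [10]. We are not aware of a classification that does not assume this integral of motion.

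Related questions have been studied in other settings. Translationally invariant chains with only flat bands have orthonormal compact eigenstates [11]. Here the Landau index labels a half-infinite chain with site-dependent couplings. The matrix Bochner problem [12] concerns polynomial eigenfunctions orthogonal for a matrix weight on the line. Finally, there are matrices $\mathcal A$ for which the spectrum of $e^{i\theta}\mathcal A+\mathrm{h.c.}$ is independent of $\theta$, although $\mathcal A$ is not unitarily equivalent to $e^{i\theta}\mathcal A$ [13]. That property does not involve a magnetic field.

Our purpose is to replace the ansatz of [5] by a necessary and sufficient condition, and to find the Hamiltonians that the ansatz misses. Section II proves the condition for all $N$. Section III classifies the quadratic $U(2)$ Hamiltonians, and Section IV the $U(3)$ gauge potentials. Section V constructs the $U(12)$ example, and Section VI contains the conclusions.

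## II. Single-particle Hamiltonian and Landau levels

### A. $U(N)$ gauge potentials

We set $\hbar=1$ and the mass equal to $1/2$, and define
$$\pi_x=p_x-\tfrac B2y,\qquad \pi_y=p_y+\tfrac B2x,\qquad a=\frac{\pi_x-i\pi_y}{\sqrt{2B}},$$
so that $[a,a^\dagger]=1$. For constant Hermitian $N\times N$ matrices $\alpha_x,\alpha_y,V$, the minimal coupling Hamiltonian is
$$H=(\pi_x+\alpha_x)^2+(\pi_y+\alpha_y)^2+V=\omega a^\dagger a+Ma^\dagger+M^\dagger a+W. \tag{1}$$
Here $\omega=2B$ and, with $\mathcal A=\alpha_x-i\alpha_y$,
$$M=\sqrt\omega\,\mathcal A,\qquad W=B+\tfrac12(\mathcal A\mathcal A^\dagger+\mathcal A^\dagger\mathcal A)+V. \tag{2}$$
We call the potential *pure gauge* if $V=0$.

More generally, let $H$ be any Hermitian $N\times N$ matrix of polynomials in $a,a^\dagger$. It does not act on the guiding center, so every level has the full Landau degeneracy, and we drop that degree of freedom. Let $\mathcal F$ be the space of finite combinations of the states $|n,i\rangle$, with Landau index $n\ge0$ and component $i=1,\dots,N$.

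**Definition.** $H$ *preserves the Landau levels* if $\mathcal F$ is spanned by eigenvectors of $H$.

Thus each deformed level is a finite combination of ordinary ones, and vice versa. No uniform bound on the number of terms is assumed. Equivalently, $\mathcal F$ is a sum of finite-dimensional invariant subspaces.

We write $H=\sum_{|j|\le d}H_j$, where $H_j$ changes the Landau index by $j$. In the basis $a^{\dagger n}|0\rangle$, the operator $H_j$ acts on level $n$ through a matrix $H_j(n)$ that is polynomial in $n$. The same notation $(H^k)_j(n)$ is used for the powers of $H$. Matrix units are denoted by $E_{ij}$.

### B. Rotational symmetry

We call $H$ *axial* if it commutes with $a^\dagger a+K$ for some constant Hermitian matrix $K$. This expresses invariance under rotations of the plane combined with internal rotations, and it is the ansatz of [5]. An axial Hamiltonian preserves the Landau levels, because $a^\dagger a+K$ has finite-dimensional eigenspaces that span $\mathcal F$. For (1), axiality means
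$$[M,K]=M,\qquad [W,K]=0. \tag{3}$$

Ref. [5] also allows ladder operators $b=\kappa_1a+\kappa_2a^\dagger+\kappa_0$ with $[b,b^\dagger]=1$. This freedom cannot hide a symmetry when the trace of $H$ over the components has the form
$$\operatorname{tr}H=\tau a^\dagger a+\text{const},\qquad \tau\neq0. \tag{4}$$
Indeed, the trace of $[H,b^\dagger b+K]=0$ gives $[a^\dagger a,b^\dagger b]=0$. The coefficients of $a^{\dagger2}$ and $a^\dagger$ in $b^\dagger b$ then force $\kappa_2=\kappa_0=0$, so that $b^\dagger b=a^\dagger a$.

### C. A general criterion

Set $\ell=(N-1)d$. We prove that the following conditions are equivalent.

- $\mathcal C1$: $H$ preserves the Landau levels.
- $\mathcal C2$: $(H^k)_j=0$ for all $j>\ell$ and all $k$.
- $\mathcal C3$: $(H^k)_j=0$ for all $j>\ell$ and all $k\le N(2\ell+1)$.
- $\mathcal C4$: $\mathcal F$ has an orthonormal basis of eigenstates, each contained in at most $\ell+1$ consecutive Landau levels.

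*$\mathcal C1$ implies $\mathcal C2$.* Let $\zeta$ be an indeterminate, and extend the scalars to the field $\mathbb C(\zeta)$. By $\mathcal C1$, the operator $R=H-\zeta$ is a bijection of the extended space. Let $L_n$ be the span of the levels $0,\dots,n$, with $L_{-1}=0$. For $r\ge-d$ define
$$\delta(n,r)=\dim\frac{L_n}{(RL_{n+r}\cap L_n)+L_{n-1}}.$$
This counts the directions in level $n$ that do not occur as the top component of a vector in $RL_{n+r}$. It has three properties.

1. It is non-increasing in $r$.

2. For fixed $r$, it takes a constant value $\delta(r)$ for all large $n$. Indeed, $\delta(n,r)=N-\operatorname{rank}S+\operatorname{rank}S'$. Here $S$ is the block of $R$ with columns in the levels $n-d,\dots,n+r$ and rows in the levels $n,\dots,n+r+d$, and $S'$ is obtained by deleting the rows of level $n$. These matrices have fixed size and entries polynomial in $n$. A nonzero minor vanishes for only finitely many $n$, so both ranks are eventually constant.

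3. Since $R$ is injective and $RL_m\subset L_{m+d}$, counting dimensions level by level gives
$$\sum_{n=0}^{m+d}\delta(n,m-n)=\dim L_{m+d}-\dim RL_m=Nd.$$

Taking $m$ large, we obtain $\sum_{r=-d}^{\ell}\delta(r)\le Nd$. This sum contains $Nd+1$ non-increasing, non-negative integers. Hence $\delta(\ell)=0$.

There is therefore an $n_0$ such that $L_n\subset RL_{n+\ell}+L_{n-1}$ for all $n\ge n_0$. By iteration,
$$L_n\subset RL_{n+\ell}+L_{n_0-1}.$$
The space $R^{-1}L_{n_0-1}$ is finite-dimensional, so it lies in some $L_{n_1}$. Consequently $R^{-1}L_n\subset L_{n+\ell}$ for all large $n$.

For $f\in L_n$ with complex coefficients, the expansion at $\zeta=\infty$ reads $R^{-1}f=-\sum_k\zeta^{-k-1}H^kf$. Thus $H^kf\in L_{n+\ell}$ for every $k$. For $j>\ell$, the polynomial $(H^k)_j(n)$ vanishes at all large integers, and so vanishes identically.

*$\mathcal C3$ implies $\mathcal C1$.* By Hermiticity, the components with $j<-\ell$ vanish as well. Let $f$ belong to a single level. The vectors $H^kf$ with $0\le k\le N(2\ell+1)$ lie in a space of dimension at most $N(2\ell+1)$, so they are linearly dependent. Hence $f$ generates a finite-dimensional invariant subspace. Since $\mathcal C2$ contains $\mathcal C3$, the first three conditions are equivalent.

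*$\mathcal C1$ and $\mathcal C2$ imply $\mathcal C4$.* We use the Gram–Schmidt construction for strictly local projectors [14]. The projector $\Pi$ onto an eigenspace acts on each vector of $\mathcal F$ as a polynomial in $H$. It therefore changes the Landau index by at most $\ell$.

Order the states $|n,i\rangle$ by increasing $n$, call them $f_1,f_2,\dots$, and orthonormalize $\Pi f_1,\Pi f_2,\dots$, discarding zero vectors. Let $\varphi$ be the vector obtained from an $f_p$ in level $n$. It is a combination of the $\Pi f_q$ with $q\le p$, so it has no component above level $n+\ell$. It has none below level $n$, because $\langle f_q|\varphi\rangle=\langle\Pi f_q|\varphi\rangle=0$ for $q<p$. This proves $\mathcal C4$, which in turn contains $\mathcal C1$.

The bound is sharp for all $N$ and $d$. With $C=\sum_iE_{i+1,i}$, the Hamiltonian $\omega a^\dagger a+Ca^{\dagger d}+C^\dagger a^d$ is axial. It has $(H^{N-1})_\ell=C^{N-1}a^{\dagger\ell}\ne0$, so every eigenbasis contains a state extending over at least $\ell+1$ levels.

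Condition $\mathcal C3$ is a finite system of polynomial equations in the couplings and their conjugates. We now solve it in the cases considered in [5].

## III. $U(2)$ Hamiltonians

### A. Classification

The most general quadratic two-component Hamiltonian is
$$H=Ta^\dagger a+W+\left(Pa^\dagger+Qa^{\dagger2}+\mathrm{h.c.}\right), \tag{5}$$
with $T,W$ Hermitian and $P,Q$ arbitrary $2\times2$ matrices. We show that it preserves the Landau levels in exactly four cases. The family (5) is stable under affine changes of the ladder operators, so the result applies in any such basis. Throughout, $H_0(n)=nT+W$.

Suppose first that $Q=0$, so that $d=\ell=1$. The condition $(H^2)_2=0$ gives $P^2=0$. Either $P=0$, or $P=gE_{12}$ with $g>0$ in a suitable orthonormal basis. In the second case,
$$(H^3)_2(n)=PH_0(n+1)P=g^2\left[(n+1)T_{21}+W_{21}\right]E_{12},$$
so $T$ and $W$ must be diagonal.

Suppose now that $Q\neq0$, so that $d=\ell=2$. The conditions $(H^2)_4=(H^2)_3=0$ give $Q^2=0$ and $PQ+QP=0$. In a suitable orthonormal basis,
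$$Q=\beta E_{12}\quad(\beta>0),\qquad P=\begin{pmatrix}\eta&\gamma\\0&-\eta\end{pmatrix},\qquad P^2=\eta^2 .$$
The next condition is
$$0=(H^3)_4(n)=QH_0(n+2)Q+QP^2+PQP+P^2Q=\beta\left[\beta(n+2)T_{21}+\beta W_{21}+\eta^2\right]E_{12}.$$
Hence
$$T=\operatorname{diag}(t_1,t_2),\qquad W_{21}=-\eta^2/\beta. \tag{6}$$

In $(H^3)_3$, the terms with $H_0$ at either end cancel because $PQ+QP=0$. The terms with two adjacent factors $Q$ vanish. What remains is
$$(H^3)_3(n)=(n+2)QP^\dagger Q+P^3+QH_0(n+1)P+PH_0(n+2)Q.$$
By (6), only the $(1,2)$ entry can be nonzero, and it equals
$$(n+2)\beta\left[\beta\bar\gamma+\eta(t_1-t_2)\right]+\eta\left[\beta(t_2+W_{11}-W_{22})-\eta\gamma\right]. \tag{7}$$
If $\eta=0$, the vanishing of (7) gives $\gamma=0$, and $W$ is diagonal by (6). If $\eta\ne0$, we put $c=\eta/\beta$ and obtain
$$\gamma=\bar c\,(t_2-t_1),\qquad t_2+W_{11}-W_{22}=|c|^2(t_2-t_1). \tag{8}$$

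Up to a constant change of spin basis, the only possibilities are therefore the following.

- **Class I:** $P=Q=0$, with arbitrary $T,W$. This contains the normal form of the $U(1)\times U(1)$ class of [5].
- **Class II (Jaynes–Cummings):** $P=gE_{12}$, $Q=0$, with $T,W$ diagonal.
- **Class III (two-photon Jaynes–Cummings):** $P=0$, $Q=\beta E_{12}$, with $T,W$ diagonal.
- **Class IV:** for real $t_1,t_2,\epsilon$, with $\beta>0$ and complex $c\neq0$,
$$H=\epsilon+\begin{pmatrix}t_1a^\dagger a+t_2|c|^2+\beta(ca^\dagger+\bar ca)&\beta(a^{\dagger2}-\bar c^{\,2})+(t_2-t_1)\bar c\,a^\dagger\\[3pt] \beta(a^2-c^2)+(t_2-t_1)c\,a&t_2aa^\dagger+t_1|c|^2-\beta(ca^\dagger+\bar ca)\end{pmatrix}. \tag{9}$$

The first three classes are axial, with $K=0$, $E_{22}$ and $2E_{22}$, so they preserve the Landau levels. We next show that class IV preserves them too, which completes the classification.

### B. Landau level spectrum of the fourth class

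Direct multiplication gives
$$H=\epsilon+\mathcal D^\dagger\Gamma\mathcal D,\qquad \mathcal D=\begin{pmatrix}a&-\bar c\\c&a^\dagger\end{pmatrix},\qquad\Gamma=\begin{pmatrix}t_1&\beta\\\beta&t_2\end{pmatrix},$$
together with
$$\mathcal D\mathcal D^\dagger=\operatorname{diag}(aa^\dagger,a^\dagger a)+|c|^2,\qquad \mathcal D^\dagger\mathcal D=\operatorname{diag}(a^\dagger a,aa^\dagger)+|c|^2 .$$
Both products are bijections of $\mathcal F$, and hence so is $\mathcal D^\dagger$. As in supersymmetric quantum mechanics [15], we use the intertwining relation
$$H\mathcal D^\dagger=\mathcal D^\dagger\left(\epsilon+\Gamma\mathcal D\mathcal D^\dagger\right).$$
The operator in parentheses conserves $n$. Therefore $\mathcal F$ is the sum of the invariant planes spanned by
$$\sqrt{n+1}\,|n+1,1\rangle-c\,|n,2\rangle,\qquad \bar c\,|n,1\rangle+\sqrt n\,|n-1,2\rangle,\qquad n\ge0 .$$
On the $n$-th plane, $H-\epsilon$ acts as $\Gamma\operatorname{diag}(\nu+1,\nu)$, where $\nu=n+|c|^2$. The complete spectrum is
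$$\varepsilon_n^\pm=\epsilon+\frac{t_1(\nu+1)+t_2\nu}{2}\pm\sqrt{\frac{[t_1(\nu+1)-t_2\nu]^2}{4}+\beta^2\nu(\nu+1)}. \tag{10}$$
For $n\ge1$ the eigenstates involve three consecutive Landau levels, the maximum allowed by $\mathcal C4$. The Landau index enters (10) with the continuous shift $|c|^2$.

Class IV contains one-photon and two-photon couplings simultaneously, a combination excluded by the ansatz of [5]. It is not axial: $[P,K]=P$ would imply $\operatorname{tr}P^2=0$, whereas $\operatorname{tr}P^2=2\beta^2c^2$.

The kinetic energy is positive when $\Gamma>0$. In that case, and more generally whenever $t_1+t_2\neq0$, Eq. (4) holds, so no affine change of the ladder operators makes $H$ axial. The components cannot be decoupled either, since $Q$ and $Q^\dagger$ have no common eigenvector. Class IV is thus inequivalent to the three classes of [5]. For $t_1=t_2$ and $\beta\to0$, it reduces to ordinary Landau levels with a Zeeman splitting equal to the cyclotron energy.

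## IV. $U(3)$ non-Abelian gauge potentials

We return to the minimal coupling Hamiltonian (1), with arbitrary $V$. We show that for $N=3$ there is exactly one non-axial family preserving the Landau levels.

### A. Couplings of rank one

We first prove, for any $N$, that if $M$ has rank one and $H$ preserves the Landau levels, then $H$ is axial.

Write $M=|f\rangle\langle g|$, and suppose that there is a smallest $k\ge0$ with $\langle g|W^k|f\rangle\ne0$. Expand $(H^p)_N(n)$ as a sum over paths from level $n$ to level $n+N$.

For each of the $N-1$ intermediate levels $j$, consider the stay on level $j$ that ends with the first jump to $j+1$. This stay must have begun with a jump from $j-1$. If it contains $s$ factors $H_0$, it contributes $\langle g|(\omega j+W)^s|f\rangle$. This vanishes for $s<k$ and equals $\langle g|W^k|f\rangle$ for $s=k$.

For $p=N+k(N-1)$, only one path survives, and
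$$(H^p)_N(n)=\langle g|W^k|f\rangle^{N-1}M\neq0 .$$
This contradicts $\mathcal C2$, since $\ell=N-1$. Hence $g$ is orthogonal to all the vectors $W^kf$. If $\Pi$ projects onto their span, then $K=-\Pi$ satisfies (3).

### B. Classification

For $N=3$ we have $\ell=2$, and $(H^3)_3=0$ gives $M^3=0$. If $M^2=0$, then $M$ has rank at most one and $H$ is axial. Otherwise, in a suitable orthonormal basis,
$$M=m_1E_{21}+m_2E_{32}+\mu E_{31},\qquad m_1,m_2>0,\qquad M^2=m_1m_2E_{31}.$$

With $H_0(n)=\omega n+W$, the next condition is
$$(H^4)_3(n)=M^2WM+MWM^2=0. \tag{11}$$
Its $(2,1)$ entry gives $W_{13}=0$. Its $(3,1)$ entry then gives $m_1W_{12}+m_2W_{23}=0$. We may therefore write
$$W_{13}=0,\qquad W_{12}=m_2c,\qquad W_{23}=-m_1c, \tag{12}$$
for some complex $c$. It follows that $MWM^2=-m_1^2m_2^2c\,E_{31}$.

In $(H^5)_3$, the terms with $H_0$ at an end cancel by (11) and $M^3=0$. The remaining terms are
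$$(n+2)M^2M^\dagger M^2+MH_0(n+2)^2M^2+MH_0(n+2)MH_0(n+1)M+M^2H_0(n+1)^2M .$$
The terms quadratic in $\omega$ contain $M^3$. Those linear in $\omega$ sum to $\omega(3n+5)MWM^2+\omega(3n+4)M^2WM$, which equals $\omega MWM^2$ by (11). Hence
$$(H^5)_3(n)=(n+2)m_1^2m_2^2\bar\mu\,E_{31}+\omega MWM^2+MW^2M^2+MWMWM+M^2W^2M .$$
Only the first term depends on $n$, so $\mu=0$. In units of $m_1^2m_2^2c$, the $(3,1)$ entries of the other four terms are
$$-\omega,\qquad -(W_{22}+W_{33}),\qquad 0,\qquad W_{11}+W_{22}.$$
We conclude that
$$c\,(W_{11}-W_{33}-\omega)=0. \tag{13}$$

If $c=0$, then $H$ is axial with $K=\operatorname{diag}(1,0,-1)$. The only other possibility is the **resonant family**
$$M=m_1E_{21}+m_2E_{32},\qquad W=\begin{pmatrix}W_{33}+\omega&m_2c&0\\ m_2\bar c&W_{22}&-m_1c\\0&-m_1\bar c&W_{33}\end{pmatrix},\qquad c\ne0. \tag{14}$$
This family is not axial. A Hermitian $K$ with $[M,K]=M$ preserves $\ker M$ and $\ker M^2$, so it equals $\operatorname{diag}(1,0,-1)$ up to a constant. Such a $K$ does not commute with $W$. By (4), affine changes of the ladder operators do not alter this conclusion.

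### C. Landau level spectrum of the resonant family

For $n\ge0$, define
$$u_n=c\,|n,1\rangle+\sqrt{n+1}\,|n+1,3\rangle,\qquad v_n=\sqrt n\,|n-1,1\rangle-\bar c\,|n,3\rangle .$$
The vectors $u_n$ and $v_{n+1}$ form an orthogonal basis of the span of $|n,1\rangle$ and $|n+1,3\rangle$. These two states have the same diagonal energy, by the resonance condition. Together with $v_0\propto|0,3\rangle$ and the states $|n,2\rangle$, we obtain an orthogonal basis of $\mathcal F$.

Components 1 and 3 are not directly coupled, and
$$H|n,2\rangle=(\omega n+W_{22})|n,2\rangle+m_1v_n+m_2u_n .$$
In the normalized basis $(v_n,|n,2\rangle,u_n)$, the Hamiltonian therefore splits into the blocks
$$\omega n+\begin{pmatrix}W_{33}&m_1\sqrt\nu&0\\m_1\sqrt\nu&W_{22}&m_2\sqrt{\nu+1}\\0&m_2\sqrt{\nu+1}&W_{33}+\omega\end{pmatrix},\qquad\nu=n+|c|^2 . \tag{15}$$
Thus (14) preserves the Landau levels, and the classification is complete. Resonances with the mode frequency also produce the dark-like states of [10]. Here the resonance makes every eigenstate finite.

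Two consequences concern the $U(3)$ potentials of [5], which are $\mathcal A=2\alpha E_{21}+2\beta E_{32}$ in the notation of that paper.

First, they exhaust the pure gauge $U(3)$ potentials preserving the Landau levels, up to a change of basis. Indeed, we have shown that $M$ must have this form, including the cases of rank zero and one. For $V=0$, Eq. (2) then makes $W$ diagonal. Together with Section III, this shows that every pure gauge potential with $N\le3$ that preserves the Landau levels is axial.

Second, for these potentials and $V=0$ one has $W_{11}-W_{33}=2\alpha^2-2\beta^2$. On the curve $\alpha^2-\beta^2=B$, one can therefore add Raman couplings $V_{12}=\kappa\beta$ and $V_{23}=-\kappa\alpha$ of any strength. For $\alpha,\beta>0$ and $\kappa\ne0$, they break rotational symmetry but preserve the Landau levels.

## V. A $U(12)$ gauge potential without rotational symmetry

The family (14) requires a nonzero $V$ and a tuned magnetic field. We now show that, with more components, neither is necessary.

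Define a matrix $X$ on $\mathbb C^6$ by
$$Xe_1=e_2+ie_3,\quad Xe_2=2e_4,\quad Xe_3=3e_5,\quad Xe_4=e_6,\quad Xe_5=2e_6,\quad Xe_6=0 .$$
Let $\bar X$ be its entrywise complex conjugate. On $\mathbb C^{12}$, set
$$Y=X\oplus\bar X,\qquad u=\frac{e_1\oplus e_1}{\sqrt2},\qquad v=\frac{e_1\oplus(-e_1)}{\sqrt2},\qquad \mathcal A=Y+|u\rangle\langle v| . \tag{16}$$
We prove that the pure gauge potential $\mathcal A$ preserves the Landau levels for every $B>0$, and that it is not axial.

### A. Preservation of the Landau levels

Let $H_X$, $H_{\bar X}$ and $H_Y=H_X\oplus H_{\bar X}$ be the Hamiltonians (1) of the corresponding pure gauge potentials. The operator $H_Y$ commutes with $J=a^\dagger a+K_Y$, where $K_Y=-\operatorname{diag}(0,1,1,2,2,3)$ on each copy of $\mathbb C^6$.

Since $Y^\dagger u=Y^\dagger v=0$, Eq. (2) gives
$$H=H_Y+\tfrac12\left(|u\rangle\langle u|+|v\rangle\langle v|\right)+\sum_{n\ge0}\left(|n,u\rangle\langle\xi_{n-1}|+\mathrm{h.c.}\right), \tag{17}$$
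where
$$\xi_{n-1}=\sqrt{\omega n}\,|n-1,v\rangle+\tfrac12|n,Yv\rangle$$
belongs to the sector $J=n-1$.

For $j\ge0$, let $\mathcal U_j$ be the span of the vectors $H_Y^k|j,u\rangle$. For $j<0$, put $\mathcal U_j=0$. Let $\mathcal V_j$ be the orthogonal complement of $\mathcal U_j$ in the finite-dimensional sector $J=j$. Both spaces are invariant under $H_Y$.

In the Landau basis, $H_{\bar X}$ is the complex conjugate of $H_X$. The diagonal elements of $H_X^k$ are real, so for $j\ge0$
$$\langle j,v|H_Y^k|j,u\rangle=\tfrac12\left(\langle j,e_1|H_X^k|j,e_1\rangle-\langle j,e_1|H_{\bar X}^k|j,e_1\rangle\right)=0 .$$
Hence $|j,v\rangle\in\mathcal V_j$. Using $Y^\dagger Yv=2v$, we also find
$$H_Y|j,v\rangle=(\omega j+B+1)|j,v\rangle+\sqrt{\omega(j+1)}\,|j+1,Yv\rangle .$$
It follows that $\xi_j\in\mathcal V_j$. This holds trivially for $j=-1$, where $\mathcal V_{-1}$ is the whole sector.

Every term in (17) therefore leaves $\mathcal V_{j-1}\oplus\mathcal U_j$ invariant. These finite-dimensional spaces span $\mathcal F$, so $H$ preserves the Landau levels for every $B>0$.

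### B. Absence of rotational symmetry

Suppose that a Hermitian $K$ satisfies $[\mathcal A,K]=\mathcal A$. Then $K$ commutes with
$$\mathcal A^\dagger\mathcal A=Y^\dagger Y+|v\rangle\langle v| .$$
The eigenvalues of $X^\dagger X$ are $2,4,9,5,0,0$. Thus $u$ and $v$ are eigenvectors of $\mathcal A^\dagger\mathcal A$ with the simple eigenvalues $2$ and $3$. They must then be eigenvectors of $K$, with eigenvalues $k_u$ and $k_v$. Since $\langle u|\mathcal A|v\rangle=1$, we have
$$k_v-k_u=1 .$$

Consequently $[\,|u\rangle\langle v|,K]=|u\rangle\langle v|$, and so $[Y,K]=Y$. Therefore $K$ commutes with every product containing equally many factors $Y$ and $Y^\dagger$. Take
$$Z=Y^\dagger(Y^\dagger Y)(Y^{\dagger2}Y^2)Y .$$
From $X^3e_1=(2+6i)e_6$ and $X^2X^\dagger X^2e_1=(8+54i)e_6$, we obtain
$$\langle u|Z|v\rangle=i\,\mathrm{Im}\left[(8-54i)(2+6i)\right]=-60i\neq0 .$$
This forces $k_u=k_v$, a contradiction. Hence $H$ is not axial.

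The matrix $\mathcal A$ is nilpotent, so (4) holds on every decoupled block of components. The conclusion therefore persists even if different affine ladder operators are allowed on different blocks. Adding uncoupled components gives examples for every $N\ge12$.

## VI. Conclusions

We have given a finite test, valid for any number of components and any polynomial coupling, that decides whether a Hamiltonian preserves the Landau levels. When it does, the eigenstates can be chosen on at most $(N-1)d+1$ consecutive levels, and this bound is optimal.

The test yields complete lists in the two settings of [5]. Quadratic two-component Hamiltonians form four classes, the new one being (9). Three-component minimal coupling Hamiltonians are either axial or belong to the family (14). For pure gauge potentials, rotational symmetry is necessary when $N\le3$ and is not necessary when $N\ge12$.

Every eigenstate found here is a vector polynomial in $a^\dagger$ applied to the lowest Landau level. The construction of deformed Laughlin states in [5] therefore extends to the new families.

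Several questions remain open. The smallest $N$ admitting a non-axial pure gauge potential lies between 4 and 12. For $N\ge4$ we have the test $\mathcal C3$ but no explicit list of its solutions. Our definition requires finiteness in both directions, so it does not cover a hypothetical complete set of finite eigenstates in which one ordinary level appears infinitely often. We have also not addressed the laser configurations needed to realize the new families.
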